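# Lifting multitensors by induction on arity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof, from the definitions, of the multitensor lifting theorem of Batanin, Cisinski and Weber. The lifted tensor product is built by induction on arity, with one coequaliser in each arity. Its axioms then follow from a universal property. The argument also proves more: a lift exists whenever the algebras of the unary part have countable colimits.

## 1. Introduction

A multitensor $E$ on a category $V$ is a lax monoidal structure; definitions are recalled in §2. Its unary part $T=E_1$ is a monad, and the homs of a category enriched in $E$ are $T$-algebras. Put $W=V^T$.

A *lift* of $E$ is a normal multitensor $E'$ on $W$, together with an isomorphism $E\text{-Cat}\cong E'\text{-Cat}$ over the category $\mathcal GW$ of $W$-enriched graphs. A multitensor is *distributive* if it preserves coproducts in each variable.

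**Previous results.** Batanin, Cisinski and Weber [1, Theorem 7.3] proved the following.

> If $V$ is locally presentable, and $E$ is distributive and accessible in each variable, then $E$ has a distributive lift, unique up to isomorphism.

In [2] and [3, Theorem 3.3] they allow any cocomplete $V$, and show that $E'$ is $\lambda$-accessible when $E$ is. (The statement in [2] says "over $\mathcal GV$", but its uniqueness proof works over $\mathcal GW$, as in [1].) These are the strongest versions and the simplest proofs known to me. All three proceed as follows.

1. Construct a monad $\Gamma E$ on $V$-graphs whose algebras are the $E$-categories, and prove that it is accessible.
2. Characterise the monads of this form as the distributive and "path-like" ones [4, Theorem 4.2.4].
3. Construct a left adjoint to $E\text{-Cat}\to\mathcal GW$ by transfinite recursion.
4. Show that distributivity and path-likeness survive each stage of that recursion.

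**What is new.** We replace these four steps by one ordinary induction, and obtain a more general statement.

**Theorem 1.** *Let $E$ be any multitensor on any category $V$. Suppose that $W=V^{E_1}$ has countable coproducts and coequalisers.*

*(i) $E$ has a lift $E'$.*

*(ii) If $V$ has colimits of shape $J$ and $E$ preserves them in each variable, then the same holds for $W$ and $E'$.*

*(iii) Any two lifts that preserve the initial object in each variable are isomorphic, by a unique isomorphism compatible with their identifications with $E$-Cat.*

**Corollary 2 (the lifting theorem).** *Let $V$ be cocomplete and $E$ distributive, and let $E_1$ preserve $\lambda$-filtered colimits for some regular cardinal $\lambda$. Then $E$ has a distributive lift, unique up to isomorphism. If $E$ preserves $\lambda$-filtered colimits in each variable, so does the lift.*

The proof of Theorem 1 (§§3–5) uses no monads on graphs, no accessibility and no transfinite induction. To deduce Corollary 2 we need only the classical fact that algebras for an accessible monad on a cocomplete category have coequalisers. We use their existence alone, not their construction. For completeness, §6 includes a proof of this fact.

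The idea that $E'(X_1,\dots,X_n)$ should be the hom from $0$ to $n$ of a free enriched category is due to [1]. The new observation is that all the other relevant homs are tensor products of smaller arity. Once they are known, the last hom is simply a $T$-algebra given by generators and relations.

## 2. Definitions

A *word* is a finite, possibly empty, sequence of objects. We write $Z_{(i,j]}=(Z_{i+1},\dots,Z_j)$.

A *multitensor* consists of functors $E=E_n:V^n\to V$ for $n\ge0$, and natural maps
$$u:Y\to E(Y),\qquad \sigma:E(EZ^1,\dots,EZ^k)\to E(Z^1\cdots Z^k)$$
for objects $Y$ and words $Z^1,\dots,Z^k$, such that
$$\sigma u=1,\qquad \sigma E(u,\dots,u)=1,\qquad \sigma\sigma=\sigma E(\sigma,\dots,\sigma).$$
In particular $\sigma:E()\to E()$ is the identity. The multitensor is *normal* if $E_1$ and $u$ are identities. A morphism of multitensors on $V$ is a natural transformation commuting with $u$ and $\sigma$.

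We write $\mu$ for the multiplication of $T$ and $F:V\to W$ for the free algebra functor. We suppress the forgetful functor $W\to V$.

A *$V$-graph* $A$ has a set of objects and homs $A_{ab}\in V$. For a sequence of objects $c=(c_0,\dots,c_k)$ with $k\geq0$, let $A_c$ be the word $(A_{c_0c_1},\dots,A_{c_{k-1}c_k})$. A *cut* of a sequence $d=(d_0,\dots,d_m)$ is a list $t=(0=t_0\le\dots\le t_k=m)$. It determines blocks $d^r=(d_{t_{r-1}},d_{t_{r-1}+1},\dots,d_{t_r})$ and the sequence of endpoints $dt=(d_{t_0},d_{t_1},\dots,d_{t_k})$.

An *$E$-category* is a $V$-graph with compositions $\kappa_c:E(A_c)\to A_{c_0c_k}$ satisfying the unit law $\kappa_{(a,b)}u=1$ and, for all $d$ and $t$,
$$\kappa_d\,\sigma=\kappa_{dt}\,E(\kappa_{d^1},\dots,\kappa_{d^k}).\tag{A}$$
An *$E$-functor* is a graph map $f$ with $f\kappa=\kappa E(f)$. Here and below, $E(f)$ means $E$ applied to the appropriate components of $f$.

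### Triangles

Triangles are the upper triangular version of $E$-categories, analogous to lax functors out of a finite ordinal.

A *chain* is a weakly increasing sequence in $\{0,\dots,n\}$, and $[i,j]$ denotes the chain $(i,i+1,\dots,j)$. An *$n$-pretriangle* consists of objects $A_{ij}\in V$ for $0\le i\le j\le n$, and maps $\kappa_c$ as above for all chains $c$. It is a *triangle* if the unit law and (A) hold. Its *spine* is the word $A_{[0,n]}$, and its *corner* is $A_{0n}$. A *map* of $n$-pretriangles is a family $f_{ij}:A_{ij}\to B_{ij}$ with $f\kappa_c=\kappa_cE(f)$ for all $c$.

In a triangle or an $E$-category, $\kappa_{(a,b)}$ makes $A_{ab}$ a $T$-algebra, and the components of maps and $E$-functors are algebra maps. Each chain in a triangle $A$, or sequence in an $E$-category $A$, gives a triangle $c^*A$ with entries $A_{c_ic_j}$ and spine $A_c$.

We record two immediate consequences of the definitions.

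**(N)** If $f:A\to B$ is a map of pretriangles and $\alpha$ is either side of (A), then
$$f\,\alpha^A=\alpha^B\,E(Ef,\dots,Ef).$$

**(P)** Each word $Z$ in $V$ gives a triangle $PZ$, functorial in $Z$, with entries $E(Z_{(i,j]})$ and compositions $\sigma$. In a triangle or $E$-category $A$, axiom (A) says that the compositions $\kappa_{(c_i,\dots,c_j)}$ form a map
$$\pi_c:P(A_c)\to c^*A.$$

## 3. Free triangles

Assume the hypothesis of Theorem 1.

**Proposition 3.** *One can assign to each word $X\in W^n$, $n\geq 0$, an $n$-triangle $LX$ with spine $X$ so that:*

*(a) for every $n$-triangle $B$, each map $X\to B_{[0,n]}$ in $W^n$ extends uniquely to a map $LX\to B$;*

*(b) $[i,j]^*LX=L(X_{(i,j]})$ for all $i\le j$.*

*Proof.* We use induction on $n$. In each case (b) will hold by construction.

**Case $n=0$.** Put $L()=P()$, whose only entry is $I=E()$. Its nullary composition is the identity, so $\pi_{(0)}$ is the only map $P()\to B$.

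**Case $n=1$.** Let $(Y,y)$ be an algebra. The triangle $PY$ has entries $(I,TY,I)$. Give $LY$ the entries $(I,Y,I)$. The family $p=(1,y,1):PY\to LY$ has the componentwise section $s=(1,u,1)$. Define the compositions of $LY$ by $\kappa_c=p\,\sigma E(s)$.

We check that $p$ is a map of pretriangles. This is clear for constant chains. For a chain from $0$ to $1$, write $E\langle h\rangle$ for $E(1,\dots,h,\dots,1)$, with $h$ at the step $(0,1)$. Then
$$\kappa_cE\langle y\rangle
=y\,\sigma E\langle uy\rangle
=y\,Ty\,\sigma E\langle u_{TY}\rangle
=y\,\mu\,\sigma E\langle u_{TY}\rangle
=y\,\sigma E\langle\mu u_{TY}\rangle
=y\,\sigma .$$
The three middle equalities use naturality, the algebra law, and associativity of $\sigma$, in that order.

The components of $p$ are split epimorphisms, so by (N) axiom (A) passes from $PY$ to $LY$. Also $\kappa_{(0,1)}=y\,\mu\,Tu=y$. Hence $LY$ is a triangle with spine $(Y,y)$.

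Let $f:Y\to B_{01}$ be an algebra map. By the case $n=0$, its only possible extension is $\hat f=(\kappa_{(0)},f,\kappa_{(1)})$. The composite $\hat fp=\pi_{(0,1)}\circ Pf$ is a map of triangles. Cancelling the split epimorphisms $E(p)$ shows that $\hat f$ is a map too.

**Case $n\ge2$.** Call a chain *long* if it starts at $0$, ends at $n$, and visits some other vertex. A long chain has no step $(0,n)$. Every other chain lies in one of the three *faces*
$$\{0,\dots,n-1\},\qquad\{1,\dots,n\},\qquad\{0,n\}.$$
Call a pretriangle *admissible* if its three faces are triangles. It is then a triangle exactly when (A) holds for all long $d$.

*Generators.* Place $L(X_{(0,n-1]})$ and $L(X_{(1,n]})$ on the first two faces. They agree on the overlap by (b), and they supply every entry $A_{ij}$ except the corner. We can therefore form the algebra
$$G=\coprod_{c\text{ long}}FE(A_c).$$
An algebra map $g:G\to Y$ amounts to a family of maps $g_c:E(A_c)\to Y$ in $V$. Given $g$, place $LY$ on the third face and put $\kappa_c=g_c$ for long $c$. This defines an admissible pretriangle $A[g]$ with spine $X$ and corner $Y$.

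Let $B$ be admissible and let $f:X\to B_{[0,n]}$ be a map in $W^n$. By induction, $f$ extends uniquely over each of the first two faces. By uniqueness, the extensions agree on the overlap. Let $\bar f:G\to B_{0n}$ be the algebra map with components $\kappa_cE(f)$.

By the cases $n\le1$, any algebra map $h:Y\to B_{0n}$ gives a map $(f_{00},h,f_{nn})$ on the third face. Compatibility with the long chains says that $hg=\bar f$. Thus:

> **(†)** Maps $A[g]\to B$ extending $f$ correspond, by taking the corner, to algebra maps $h:Y\to B_{0n}$ with $hg=\bar f$.

*Relations.* For long $d$, the domain of (A) does not involve the corner. Put
$$R=\coprod_{d\text{ long},\ t\text{ a cut of }d}FE\bigl(E(A_{d^1}),\dots,E(A_{d^k})\bigr).$$
The left and right sides of (A), evaluated in $A[1_G]$, define algebra maps $\ell,r:R\to G$. For $B$ and $f$ as above, (†) gives a map $A[1_G]\to B$ with corner $\bar f$. Applying (N) to it gives:

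> **(‡)** The components of $\bar f\ell$ and $\bar fr$ are the two sides of (A) in $B$, precomposed with $E(Ef,\dots,Ef)$.

Let $e$ be the coequaliser of $\ell$ and $r$ in $W$, and define $LX=A[e]$.

First take $B=LX$ and $f=1$. Then $\bar f=e$, so (‡) shows that $LX$ is a triangle. Next take any triangle $B$ and any $f$. By (‡) we have $\bar f\ell=\bar fr$, so exactly one algebra map $h$ satisfies $he=\bar f$. By (†), this proves (a). ∎

By (a), $L$ is a functor on each $W^n$. Define
$$E'X=(LX)_{0n}\in W.$$
Then $E'_1$ is the identity functor. By (b), $(LX)_{ij}=E'(X_{(i,j]})$, and likewise for maps.

**Proof of Theorem 1(ii).** Since $T$ preserves $J$-colimits, the forgetful functor $W\to V$ creates them. For $n\le1$ there is nothing more to prove.

For $n\ge2$, the algebras $G$ and $R$ are functors of $X$. Given $f:X\to\tilde X$, mark the data for $\tilde X$ with tildes and take $B=\tilde A[\tilde g]$, so that $\bar f=\tilde g\circ Gf$. For $\tilde g=1$, (‡) says that $\ell$ and $r$ are natural. For $\tilde g=\tilde e$, (†) says that $e$ is natural. So $E'_n$ is the pointwise coequaliser of $R\rightrightarrows G$.

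In each summand of $G$ or $R$, a given variable $X_i$ occurs in exactly one entry, and that entry is a value of $E'$ of smaller arity. By induction, and because $F$ is a left adjoint, each summand preserves $J$-colimits in $X_i$. Colimits commute with colimits, so $E'_n$ does too. ∎

## 4. Proof of Theorem 1(i)

### The multitensor $E'$

Let $c$ be a sequence in an $E$-category $A$, or a chain in a triangle $A$. By (a), there is a unique map $\varepsilon_c:L(A_c)\to c^*A$ that is the identity on the spine. Denote its corner by
$$\kappa'_c:E'(A_c)\to A_{c_0c_k}.$$
This is a map in $W$. Uniqueness in (a) gives three facts.

1. $\kappa'_{(a,b)}=1$ in any $A$, and $\kappa'_{[0,n]}=1$ in $LX$.
2. $(\varepsilon_c)_{ij}=\kappa'_{(c_i,\dots,c_j)}$, using (b).
3. Every $E$-functor or map of triangles $f$ satisfies $f\kappa'=\kappa'E'(f)$, because $f\circ\varepsilon$ and $\varepsilon\circ Lf$ agree on the spine.

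A decomposition $X=X^1\cdots X^k$ of a word of length $n$ corresponds to a chain $t$ from $0$ to $n$. Define
$$\sigma':E'(E'X^1,\dots,E'X^k)\to E'X$$
to be $\kappa'_t$ in $LX$. It is natural, by fact 3 applied to $Lf$.

For any $A$, $d$ and cut $t$, apply fact 3 to the map $\varepsilon_d$ and the chain $t$. By fact 2 and the equality $t^*d^*A=(dt)^*A$, the result is
$$\kappa'_d\,\sigma'=\kappa'_{dt}\,E'(\kappa'_{d^1},\dots,\kappa'_{d^k}).\tag{A$'$}$$

When $A=LX$, every $\kappa'$ is an instance of $\sigma'$, by (b). So (A′) is the associative law for $\sigma'$, and fact 1 gives both unit laws. Hence $E'$ is a normal multitensor.

When $A$ is an $E$-category, (A′) and facts 1 and 3 show that $(A,\kappa)\mapsto(A,\kappa')$ is a functor $E\text{-Cat}\to E'\text{-Cat}$ over $\mathcal GW$.

### The inverse functor

Let $q:EX\to E'X$ be the composition $\kappa_{[0,n]}$ of $LX$. It is natural in $X$, and for $n=1$ it is the algebra structure of $X$. Since $\varepsilon_c$ is a map of triangles,
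$$\kappa_c=\kappa'_c\,q.\tag{B}$$
In particular the compositions of $LX$ are the maps $\sigma'q$. So (A) in $LX$, for $d=[0,n]$, reads
$$q\,\sigma=\sigma'q\,E(q,\dots,q).\tag{C}$$

Given an $E'$-category $(A,\gamma)$, put $\kappa_c=\gamma_cq$. Since $\gamma_{(a,b)}=1$, the map $\kappa_{(a,b)}$ is the given algebra structure on $A_{ab}$. Associativity of $\gamma$ and naturality of $q$ give
$$\gamma_d\,\sigma'q=\gamma_{dt}\,E'(\gamma_{d^1},\dots,\gamma_{d^k})\,q=\kappa_{dt}\,E(\gamma_{d^1},\dots,\gamma_{d^k}).\tag{D}$$
Precomposing with $E(q,\dots,q)$ and using (C) yields (A). Thus $(A,\kappa)$ is an $E$-category with the same underlying $W$-graph. By naturality of $q$, every $E'$-functor is an $E$-functor for these structures.

Equation (D) also says that the maps $\gamma_{(c_i,\dots,c_j)}$ form a map of triangles $L(A_c)\to c^*A$. This map is the identity on the spine, so it equals $\varepsilon_c$. Hence $\kappa'=\gamma$. Together with (B), this shows that the two functors are mutually inverse. ∎

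## 5. Proof of Theorem 1(iii)

The following lemma is a direct form of the structure–semantics argument used in [1].

**Lemma 4.** *Let $C$ and $D$ be normal multitensors on $W$, and let $D$ preserve the initial object in each variable. For every functor $\Phi:D\text{-Cat}\to C\text{-Cat}$ over $\mathcal GW$, there is a unique morphism of multitensors $\theta:C\to D$ such that*
$$\kappa^{\Phi A}_c=\kappa^A_c\,\theta\quad\text{for all }A\text{ and }c.\tag{E}$$

*Proof.* Form the triangle $PX$ of (P) for the multitensor $D$. Extend it by taking $(PX)_{ij}$ initial for $i>j$. For a sequence that is not a chain, the required compositions and equations all have initial domain. So $PX$ becomes a $D$-category. For the same reason, $Pf$ and $\pi_c:P(A_c)\to A$ become $D$-functors, the latter with object map $i\mapsto c_i$.

By normality, $PX$ has spine $X$, its composition along $[0,n]$ is the identity, and $\pi_c$ is the identity on the spine. Hence (E) forces
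$$\theta_X=\kappa^{\Phi PX}_{[0,n]}:CX\to DX.$$
Take this as the definition. It is natural because $Pf$ is a $C$-functor between the images under $\Phi$. It satisfies (E) because $\pi_c:\Phi P(A_c)\to\Phi A$ is a $C$-functor.

By (E), the compositions of $\Phi PX$ along chains are $\sigma^D\theta$. So (A) in $\Phi PX$, for $d=[0,n]$, reads
$$\theta\,\sigma^C=\sigma^D\,\theta\,C(\theta,\dots,\theta).$$
The unit law in $\Phi PX$ says that $\theta$ is the identity in arity one. Thus $\theta$ is a morphism of multitensors. ∎

Two lifts $C$ and $D$ as in (iii) give an isomorphism $\Phi:D\text{-Cat}\cong E\text{-Cat}\cong C\text{-Cat}$ over $\mathcal GW$. Apply Lemma 4 to $\Phi$ and $\Phi^{-1}$ to obtain morphisms $C\to D$ and $D\to C$. Each of their two composites satisfies (E) for an identity functor, so is an identity by uniqueness. This completes the proof of Theorem 1. ∎

## 6. Proof of Corollary 2

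Since $T$ preserves coproducts, $W$ has them. It has coequalisers by Lemma 5 below. So Theorem 1(i) gives a lift. By (ii) this lift is distributive, and it preserves $\lambda$-filtered colimits in each variable if $E$ does. Every distributive lift preserves the empty coproduct in each variable, so (iii) gives uniqueness. ∎

The last lemma is classical and does not involve multitensors. The construction is the standard one; see Kelly [5].

**Lemma 5.** *If $V$ is cocomplete and a monad $(T,u,\mu)$ on $V$ preserves $\lambda$-filtered colimits, then $V^T$ has coequalisers.*

*Proof.* Let $f,g$ be parallel algebra maps into $(B,b)$. We define a sequence $(Q_\alpha)_{\alpha\le\lambda}$ in $V$, taking colimits at limit ordinals and writing $j$ for every transition map. We also define epimorphisms $v_\alpha:TQ_\alpha\to Q_{\alpha+1}$, with $j=v_\alpha u$ at successor steps.

Let $Q_0=B$, let $j:Q_0\to Q_1$ be the coequaliser of $f,g$ in $V$, and put $v_0=jb$. For $\alpha>0$, let $v_\alpha$ be the joint coequaliser of the pairs
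$$Tj\circ\mu,\ \ T(jv_\beta):T^2Q_\beta\rightrightarrows TQ_\alpha\qquad(\beta<\alpha).$$
Precomposing with $u_{TQ_\beta}$ gives $v_\alpha Tj=jv_\beta$. Since $T$ preserves the colimit $Q_\lambda$, there is a map $v:TQ_\lambda\to Q_\lambda$ with $v\,Tj=jv_\beta$ for all $\beta<\lambda$. Then $vu=1$. Also $v\mu=v\,Tv$, since $T^2$ preserves the colimit and both sides restrict to $jv_{\beta+1}Tv_\beta$ on $T^2Q_\beta$. So $j:(B,b)\to(Q_\lambda,v)$ is an algebra map with $jf=jg$.

Let $h:(B,b)\to(Z,z)$ be an algebra map with $hf=hg$. There is a unique cocone $h_\alpha:Q_\alpha\to Z$ with $h_0=h$ and $h_{\alpha+1}v_\alpha=z\,Th_\alpha$. Indeed, $h_1$ is the factorisation of $h$ through $Q_1$, and for $\alpha>0$ the map $z\,Th_\alpha$ coequalises the displayed pairs because $z\mu=z\,Tz$. These equations on the cocone say exactly that $h_\lambda$ is an algebra map extending $h$. ∎

## References

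Theorem numbers refer to the arXiv versions.

[1] M. Batanin, D.-C. Cisinski and M. Weber, *Algebras of higher operads as enriched categories II*, arXiv:0909.4715 (2009).

[2] M. Batanin, D.-C. Cisinski and M. Weber, *The lifting theorem for multitensors*, arXiv:1106.1979 (2011).

[3] M. Batanin, D.-C. Cisinski and M. Weber, *Multitensor lifting and strictly unital higher category theory*, Theory Appl. Categ. 28 (2013), 804–856; arXiv:1209.2776.

[4] M. Weber, *Multitensors as monads on categories of enriched graphs*, Theory Appl. Categ. 28 (2013), 857–932; arXiv:1106.1977.

[5] G. M. Kelly, *A unified treatment of transfinite constructions for free algebras, free monoids, colimits, associated sheaves, and so on*, Bull. Austral. Math. Soc. 22 (1980), 1–83.
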